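# Biorthogonality of the Dunkl–Appell systems by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit proved that the Appell characters and cocharacters of Dunkl's Gaussian measure are biorthogonal. We derive their theorem from one integration by parts and a comparison of coefficients. The proof uses no Dunkl transform, heat kernel, kernel estimate or Dunkl Laplacian. The same integration by parts gives the Macdonald–Dunkl formula without the commutator calculus of the known short proofs. Everything is proved from the definition of the Dunkl operators.

## 1. Statements

Let $\Phi\subset\mathbb R^N$ be a reduced root system, not necessarily crystallographic, with positive system $\Phi_+$, reflections $\sigma_\alpha$ and reflection group $W$. Let $k:\Phi\to[0,\infty)$ be $W$-invariant. Write $\mathcal P$ for the complex polynomials on $\mathbb R^N$ and $\mathcal P_n$ for those homogeneous of degree $n$. The Dunkl operators are

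$$
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in\Phi_+}k(\alpha)\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}.
$$

Directly from the definition, $T_j\mathcal P_n\subset\mathcal P_{n-1}$, and $T_j(hf)=(\partial_jh)f+hT_jf$ when $h$ is $W$-invariant. For a multi-index $\rho$ put $T^\rho=T_1^{\rho_1}\cdots T_N^{\rho_N}$.

Fix $t>0$ and put $c=1/(2t)$. Let $\mu$ be the probability measure with density proportional to the $W$-invariant function

$$
\omega(x)=e^{-c|x|^2/2}\prod_{\alpha\in\Phi_+}|\langle\alpha,x\rangle|^{2k(\alpha)}.
$$

This is the measure $P_t^\Gamma(0,\cdot)$ of [RV].

Dunkl's intertwining operator $V$ is the linear bijection of $\mathcal P$ with $V\mathcal P_n=\mathcal P_n$, $V1=1$ and $T_jV=V\partial_j$. It is part of the statement of the theorem, and the Appendix proves its existence. The moment functions and the Dunkl kernel are

$$
m_\nu=V(x^\nu),\qquad K(x,y)=\sum_\nu\frac{m_\nu(x)\,y^\nu}{\nu!}.
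$$

The $m_\nu$ with $|\nu|=n$ form a basis of $\mathcal P_n$, and the intertwining relation gives

$$
(T^\rho m_\nu)(0)=\nu!\,\delta_{\nu\rho},\qquad T_j^xK(x,y)=y_jK(x,y). \tag{1}
$$

A superscript such as $x$ indicates the variable on which an operator acts.

The *Appell characters* $R_\nu=R_\nu(t,\cdot)$ and *cocharacters* $S_\nu=S_\nu(t,\cdot)$ are defined by

$$
e^{-t|z|^2}K(x,z)=\sum_\nu\frac{z^\nu}{\nu!}R_\nu(x),\qquad
e^{-|z|^2/4t}K\Big(z,\frac{x}{2t}\Big)=\sum_\nu\frac{m_\nu(z)}{\nu!}S_\nu(x), \tag{2}
$$

where $|z|^2=\sum_j z_j^2$. These are formulas (4.1), with $z=-iy$, and (4.5) of [RV].

Only the coefficients in (2) matter. We therefore treat these series as formal power series in $z$ whose coefficients are polynomials in $x$. Operators in $x$ and integration against $d\mu(x)$ act coefficientwise, and $T_j^z$ acts degree by degree. No question of convergence of series arises.

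The main theorem of [RV] is the following.

**Theorem 1** ([RV, Theorem 4.5]). *For all multi-indices $\nu,\rho$ and every polynomial $p$ of degree less than $|\nu|$:*

$$
\text{(a)}\quad\int R_\nu S_\rho\,d\mu=\nu!\,\delta_{\nu\rho},
\qquad\qquad
\text{(b)}\quad\int p\,S_\nu\,d\mu=\int p\,R_\nu\,d\mu=0.
$$

Its principal application in [RV] is the Macdonald–Dunkl formula. Put $\Delta=\sum_jT_j^2$ and $[p,q]=(p(T)q)(0)$, where $p(T)$ is obtained by replacing each $x^\rho$ by $T^\rho$.

**Theorem 2** ([M] for $k=0$; [D2]; [RV, Corollary 4.7]). *For $p\in\mathcal P_n$ and $q\in\mathcal P$,*

$$
[p,q]=\frac1{(2t)^n}\int (e^{-t\Delta}p)\,(e^{-t\Delta}q)\,d\mu .
$$

*In particular $[\cdot,\cdot]$ is symmetric, and positive definite on real polynomials.*

## 2. Previous proofs and what is new

**The original proof.** The proof of Theorem 1 in [RV] starts from the Dunkl transform of the heat kernel [R1] and computes the modified moments of non-centred Gaussians. It then integrates a generating series term by term. This is justified by bounds on $K$, which are deduced there from the positivity of $V$.

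**The simplest earlier route I know.** One can prove Theorem 2 first and transfer it to the Appell systems by the identities

$$
R_\nu=e^{-t\Delta}m_\nu,\qquad S_\nu=c^{|\nu|}e^{-t\Delta}x^\nu
$$

of [RV, Proposition 4.6]. The standard short proof of Theorem 2 is de Jeu's [dJ, §3], reproduced in [R2, §2.3] and recommended in [RV2, §2.3]. Besides integration by parts, it needs:

- Dunkl's theorem [D1] that the $T_j$ commute;
- the relation $\Delta x_j-x_j\Delta=2T_j$, and its exponentiated form;
- an induction on the degree, starting from $\int e^{-t\Delta}q\,d\mu=q(0)$.

Etingof's version [E, §4] rests on the same commutation relations.

**What is new.** The theorems are known, and the contribution is the proofs.

For Theorem 1, we bypass Theorem 2, the three items above and the transfer identities. The two series in (2) are, up to scaling, a single series $\theta(z,x)$. On this series, *the Dunkl operator in $z$ acts as the adjoint of the Dunkl operator in $x$*. This identifies $S_\rho$ as the adjoint of $T^\rho$ applied to $1$, and biorthogonality follows at once. The only non-obvious property of $K$ that we need is its symmetry, which comes from the symmetry of a Gram matrix.

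For Theorem 2, the three items are replaced by a comparison of leading terms. That proof uses neither commutativity nor $V$.

**Credit for the ingredients.** Lemmas 3 and 4 are results of Dunkl [D2], proved here in full. The Rodrigues formula in Step 1 of Section 4 is [RV, Corollary 4.8]. There it is deduced *from* biorthogonality, and we reverse the order. Constructing a dual Appell system by applying adjoints to $1$ is an idea from non-Gaussian analysis [KSWY]. The eigenvalue equation in Section 5 is the generalized Hermite equation of [R1, §3].

## 3. Integration by parts

**Lemma 3.** *Put $T_j^*=cx_j-T_j$. Then $\int (T_jf)\,g\,d\mu=\int f\,(T_j^*g)\,d\mu$ for all $f,g\in\mathcal P$.*

*Proof.* Discard the roots with $k(\alpha)=0$. For each remaining root, any polynomial divided by $\langle\alpha,x\rangle$ is $\mu$-integrable, because $2k(\alpha)-1>-1$. Off the reflecting hyperplanes,

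$$
\partial_j(fg\,\omega)=\Big(\partial_j(fg)-cx_jfg+\sum_{\alpha\in\Phi_+} k(\alpha)\alpha_j\frac{2fg}{\langle\alpha,x\rangle}\Big)\omega .
$$

This function is integrable, and its integral is $0$. Indeed, on almost every line parallel to the $j$-th axis, $fg\,\omega$ is continuous, vanishes at infinity, and is $C^1$ outside a finite set with integrable derivative.

By the definition of $T_j$, the bracket equals

$$
(T_jf)g+f(T_jg)-cx_jfg+\sum_{\alpha\in\Phi_+} k(\alpha)\alpha_j\,
\frac{f(\sigma_\alpha x)g(x)+f(x)g(\sigma_\alpha x)}{\langle\alpha,x\rangle}.
$$

The $\alpha$-th fraction is odd under $\sigma_\alpha$, so its $\mu$-integral vanishes. The remaining terms give the lemma. ∎

Define the real polynomials

$$
u_\rho=(T_N^*)^{\rho_N}\cdots(T_1^*)^{\rho_1}1 .
$$

Lemma 3 gives the identity on which the paper rests:

$$
\int f\,u_\rho\,d\mu=\int T^\rho f\,d\mu\qquad(f\in\mathcal P). \tag{3}
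$$

Since $T_j$ lowers degrees,

$$
u_\rho=c^{|\rho|}x^\rho+\text{terms of lower degree}. \tag{4}
$$

**Lemma 4.** $K(x,y)=K(y,x)$.

*Proof.* Fix $n$ and let all multi-indices have length $n$. The numbers $M_{\rho\lambda}=T^\rho x^\lambda$ form a symmetric matrix, since (3) and (4) give

$$
c^n\,T^\rho x^\lambda=\int u_\lambda u_\rho\,d\mu. \tag{5}
$$

Write $m_\nu/\nu!=\sum_\lambda C_{\lambda\nu}x^\lambda$. By (1), $MC$ is the identity matrix, so $C$ is symmetric too. The part of $K$ of degree $n$ in $y$ is $\sum_{\lambda,\nu}C_{\lambda\nu}x^\lambda y^\nu$, which is therefore symmetric. ∎

## 4. Proof of Theorem 1

Lemma 4 and the homogeneity of the $m_\nu$ give $K(z,cx)=K(x,cz)$. Put

$$
\theta=e^{-c|z|^2/2}K(z,cx)=e^{-c|z|^2/2}K(x,cz).
$$

Since $c/2=1/(4t)=tc^2$, the definitions (2) are two expansions of this one series:

$$
\theta=\sum_\nu\frac{m_\nu(z)}{\nu!}S_\nu(x)=\sum_\nu\frac{(cz)^\nu}{\nu!}R_\nu(x). \tag{6}
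$$

**Step 1: $S_\rho=u_\rho$.** Apply (1) to the two expressions defining $\theta$, using the product rule for the invariant factor $e^{-c|z|^2/2}$. This gives

$$
T_j^z\theta=(cx_j-cz_j)\,\theta,\qquad T_j^x\theta=cz_j\,\theta .
$$

Hence $T_j^z\theta=(T_j^*)^x\theta$. Operators in $z$ commute with operators in $x$, so iteration gives

$$
(T^\rho)^z\,\theta=\big((T_N^*)^{\rho_N}\cdots(T_1^*)^{\rho_1}\big)^x\,\theta .
$$

Set $z=0$. The left side becomes $S_\rho$, by (1) and (6). The right side becomes $u_\rho$, because $\theta|_{z=0}=1$.

**Step 2: part (a).** Taking $f=1$ in (3) gives $\int S_\rho\,d\mu=\delta_{\rho0}$. So $\int\theta\,d\mu=1$, by the first expansion in (6). Now apply (3) to each coefficient of $\theta$:

$$
\sum_\nu\frac{(cz)^\nu}{\nu!}\int R_\nu S_\rho\,d\mu
=\int\theta\,u_\rho\,d\mu
=\int (T^\rho)^x\theta\,d\mu
=(cz)^\rho\int\theta\,d\mu=(cz)^\rho .
$$

Comparing coefficients proves (a).

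**Step 3: part (b).** If $\deg p<|\nu|$, then $T^\nu p=0$, so $\int pS_\nu\,d\mu=0$ by (3). By (4), $p$ is a linear combination of the $u_\rho=S_\rho$ with $|\rho|<|\nu|$. Hence $\int pR_\nu\,d\mu=0$ by (a). ∎

## 5. Proof of Theorem 2

This section uses only Lemma 3 and formulas (3) and (4).

Put $H=e^{-t\Delta}$, a terminating series on $\mathcal P$, and $E=\sum_jx_j\partial_j$. The definition of $T_j$ gives $\sum_jx_jT_j=E+\sum_{\alpha\in\Phi_+} k(\alpha)(1-\sigma_\alpha)$. Therefore

$$
cE-\Delta=\sum_jT_j^*T_j-c\sum_{\alpha\in\Phi_+} k(\alpha)(1-\sigma_\alpha),
$$

and this operator is symmetric for the form $\int fg\,d\mu$.

Let $q\in\mathcal P_n$. Since $\Delta^iq\in\mathcal P_{n-2i}$,

$$
EHq=\sum_{i\ge0}(n-2i)\frac{(-t)^i}{i!}\Delta^iq=nHq+2t\,\Delta Hq .
$$

That is, $(cE-\Delta)Hq=cn\,Hq$. The spaces $H\mathcal P_n$ thus belong to distinct eigenvalues and are mutually orthogonal. This proves the formula for homogeneous $p,q$ of different degrees, where both sides vanish.

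Because $H$ preserves leading terms, the spaces $H\mathcal P_m$ with $m<n$ span all polynomials of degree less than $n$. So $Hq$ is orthogonal to every such polynomial. For $|\rho|=n$, the difference $u_\rho-c^nHx^\rho$ has degree less than $n$ by (4). Hence, by (3),

$$
c^n\int (Hx^\rho)(Hq)\,d\mu=\int u_\rho\,Hq\,d\mu=\int T^\rho Hq\,d\mu=T^\rho q=[x^\rho,q].
$$

The formula follows by linearity. It shows that the $\mathcal P_n$ are mutually orthogonal for $[\cdot,\cdot]$ and that the form is symmetric on each of them. Positivity on real polynomials follows because $H$ is real and injective and $\omega>0$ almost everywhere. ∎

## Appendix. Existence of $V$

The statement of Theorem 1 presupposes Dunkl's operator $V$. To show that no difficulty is hidden there, we construct it from (5), whose proof used neither $V$ nor commutativity. Deriving commutativity from orthogonality is in the spirit of Heckman's argument in the trigonometric case [O, §2.3].

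(i) *The map $q\mapsto(T^\rho q)_{|\rho|=n}$ is a bijection from $\mathcal P_n$ onto $\mathbb C^{\dim\mathcal P_n}$.* Its matrix is $M$. By (5), $c^nM$ is the Gram matrix of the real polynomials $u_\rho$, which are linearly independent by (4).

(ii) *On $\mathcal P_n$, a product of $n$ Dunkl operators does not depend on the order of the factors.* The derivation of (5) applies to products in any order, and its right side is symmetric. Thus

$$
T_{i_1}\cdots T_{i_n}(x_{j_1}\cdots x_{j_n})=T_{j_1}\cdots T_{j_n}(x_{i_1}\cdots x_{i_n}),
$$

and the right side is unchanged when $i_1,\dots,i_n$ are permuted.

By (i), there is a unique basis $(m_\nu)_{|\nu|=n}$ of $\mathcal P_n$ with $T^\rho m_\nu=\nu!\,\delta_{\nu\rho}$ for $|\rho|=n$. For $|\rho|=n-1$, (ii) gives

$$
T^\rho(T_jm_\nu)=T^{\rho+e_j}m_\nu=\nu!\,\delta_{\nu,\rho+e_j}=T^\rho(\nu_j\,m_{\nu-e_j}),
$$

where the last term is read as $0$ if $\nu_j=0$. By (i) in degree $n-1$, we get $T_jm_\nu=\nu_jm_{\nu-e_j}$.

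So $V:x^\nu\mapsto m_\nu$ has the required properties. It is unique by (1) and (i). As a by-product, the operators $T_j=V\partial_jV^{-1}$ commute on $\mathcal P$. ∎

## References

[D1] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989), 167–183.

[D2] C. F. Dunkl, *Integral kernels with reflection group invariance*, Canad. J. Math. 43 (1991), 1213–1227.

[dJ] M. de Jeu, *Paley–Wiener theorems for the Dunkl transform*, Trans. Amer. Math. Soc. 358 (2006), 4225–4250; arXiv:math/0404439.

[E] P. Etingof, *A uniform proof of the Macdonald–Mehta–Opdam identity for finite Coxeter groups*, arXiv:0903.5084.

[KSWY] Yu. G. Kondratiev, L. Streit, W. Westerkamp, J. Yan, *Generalized functions in infinite dimensional analysis*, Hiroshima Math. J. 28 (1998), 213–260; arXiv:math/0211196.

[M] I. G. Macdonald, *The volume of a compact Lie group*, Invent. Math. 56 (1980), 93–95.

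[O] E. M. Opdam, *Lectures on Dunkl operators*, arXiv:math/9812007.

[R1] M. Rösler, *Generalized Hermite polynomials and the heat equation for Dunkl operators*, Comm. Math. Phys. 192 (1998), 519–542; arXiv:q-alg/9703006.

[R2] M. Rösler, *Dunkl operators: theory and applications*, arXiv:math/0210366.

[RV] M. Rösler, M. Voit, *Biorthogonal polynomials associated with reflection groups and a formula of Macdonald*, J. Comput. Appl. Math. 99 (1998), 337–351; arXiv:q-alg/9711004. Numbering follows the arXiv version.

[RV2] M. Rösler, M. Voit, *Dunkl theory, convolution algebras, and related Markov processes*, arXiv:2609.26394.
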